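\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\de{\delta}

\begin{document}

\title[A short construction of transition fronts]{A short construction of transition fronts in nonlocal equations of ignition type in time heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of a theorem of W. Shen and Z. Shen: a nonlocal dispersal equation with a time dependent ignition nonlinearity has a strictly decreasing, uniformly Lipschitz transition front, which moves at a bounded positive speed and has uniform exponential tails. We define the interface location by normalizing an exponentially weighted $L^{2}$ norm of $1-u$. Its speed is then given by an explicit formula, from which the speed bounds and, after one comparison, the boundedness of the interface width follow. No result on traveling waves, their stability, or spreading is used.
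\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Front propagation in the reaction-diffusion equation
\begin{equation}\label{eqn-classical}
u_{t}=u_{xx}+f(t,x,u)
\end{equation}
with $f$ of ignition type is by now well understood when $f$ depends on only one of $x$ and $t$. See \cite{MeRoSi10,NoRy09,Zl13} for space heterogeneous media and \cite{ShSh-local,Zl17} for time heterogeneous media. The role of traveling waves is played there by the \textit{transition fronts} of Berestycki and Hamel (see \cite{BeHa12}). These are solutions defined for all $t\in\R$, with $u(t,-\infty)=1$ and $u(t,\infty)=0$, such that
\begin{equation*}
\sup_{t\in\R}\operatorname{diam}\{x\in\R\,|\,\ep\leq u(t,x)\leq1-\ep\}<\infty\quad\text{for each }\ep\in(0,1).
\end{equation*}

When $u_{xx}$ is replaced by the nonlocal operator $J\ast u-u$, solutions gain no regularity in space, and less is known. Traveling waves in homogeneous media are studied in \cite{BaFiReWa97,Ch97,Cov}, and transition fronts in space heterogeneous Fisher-KPP media in \cite{LiZl16}. We are concerned with
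\begin{equation}\label{main-eqn}
u_{t}=J\ast u-u+f(t,u),\quad(t,x)\in\R\times\R,
\end{equation}
under the hypotheses of Shen and Shen \cite{ShSh}, which are as follows.
\begin{itemize}
\item[\rm(H1)] $J\in C^{1}(\R)$ is even and nonnegative, $\int_{\R}J=1$, $J'\in L^{1}(\R)$, and $\int_{\R}J(y)e^{\mu y}dy<\infty$ for every $\mu>0$.
\item[\rm(H2)] $f\in C^{1}(\R\times[0,\infty))$, $f_{u}$ is bounded, $f_{t}$ is bounded on $\R\times[0,1]$, and $f<0$ for $u>1$. There are numbers $0<\theta<\tilde{\theta}<1$ such that $f(t,\cdot)$ is nonincreasing on $[\tilde{\theta},1]$ for every $t$, and
\begin{equation*}
f_{\min}(u)\leq f(t,u)\leq f_{\max}(u),\quad(t,u)\in\R\times[0,1].
\end{equation*}
Here $f_{\min}$ has a H\"older continuous derivative, $f_{\min}'(1)<0$, $f_{\max}$ is Lipschitz, and both functions vanish on $[0,\theta]\cup\{1\}$ and are positive on $(\theta,1)$.
\end{itemize}

Our purpose is to give a simpler proof of the main result of \cite{ShSh}.

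\begin{thm}[{\cite[Theorem 1.1]{ShSh}}]\label{thm-main}
Under $\rm(H1)$ and $\rm(H2)$, there is a transition front $u$ of \eqref{main-eqn} such that $u(t,\cdot)$ is strictly decreasing, and Lipschitz continuous with a constant independent of $t$. In addition, there are $X\in C^{1}(\R)$ and positive constants $c_{\min}^{*}$, $c_{\max}^{*}$, $c_{\pm}$, $h_{\pm}$ such that, for every $t\in\R$,
\begin{itemize}
\item[\rm(i)] $c_{\min}^{*}\leq\dot{X}(t)\leq c_{\max}^{*}$;
\item[\rm(ii)] $u(t,x+X(t)+h_{+})\leq e^{-c_{+}x}$ for $x\geq0$, and $u(t,x+X(t)-h_{-})\geq1-e^{c_{-}x}$ for $x\leq0$.
\end{itemize}
\end{thm}

The proof in \cite{ShSh} starts from the ignition traveling wave of \cite{Cov}. It bounds the propagation of level sets from below by means of the existence and stability of bistable traveling waves. It then bounds the distance between the lower level sets by adapting an argument of Zlato\v{s} \cite{Zl13}. Next it builds a smooth increasing interface location from a sequence of hitting times, and only then obtains the tails. The later work \cite{ShSh-reg} takes this construction as its starting point, and \cite{ShSh-bi} follows the same steps in bistable media. For \eqref{eqn-classical}, the proof in \cite{Zl17} also relies on spreading results for a homogeneous equation.

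We dispense with all of these intermediate results by choosing the interface location differently. The proof has three steps.

\begin{itemize}
\item[\rm(i)] For a solution that starts from a piecewise linear nonincreasing function, we define $X(t)$ by
\begin{equation*}
\int_{\R}(1-u(t,x))^{2}e^{-\la(x-X(t))}dx=\frac{2}{\la},
\end{equation*}
where $\la>0$ is small. Differentiation gives a formula for $\dot{X}$ in which dispersal and reaction both make nonnegative contributions, up to an error that vanishes with $\la$. The formula shows that $\dot{X}$ is always bounded below by a positive constant, and that $\dot{X}$ is large whenever $u(t,X(t))$ exceeds a level $\si$ slightly above $\theta$ (see Theorem \ref{thm-speed}).

\item[\rm(ii)] The decay of $1-u$ behind $X(t)$ is immediate from the definition. Ahead of $X(t)$, step (i) says that either the reaction is weak or $X$ is fast. In both cases $u$ cannot cross an exponential moving with $X(t)$ (see Theorem \ref{thm-decay}).

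\item[\rm(iii)] These estimates give a uniform Lipschitz bound, and we send the initial time to $-\infty$.
\end{itemize}

Several ingredients are borrowed. The principle that the reaction and the variation of a front-like function cannot both be small is used by Constantin, Kiselev, Oberman and Ryzhik in \cite[Section 3]{CKOR}; our estimate \eqref{E-lower} is a nonlocal form of it. Exponentially weighted integrals are a standard tool for autonomous equations with a gradient structure (see \cite{FiMc77,GaRi07,MuNo08}), although we need no such structure. The choice of a level below which $f$ is dominated by a small multiple of $u$ is due to Zlato\v{s} \cite{Zl13}. Exponential barriers moving with a differentiable interface location appear in \cite[Section 4]{ShSh}, and step (iii) is a condensed version of \cite[Section 5]{ShSh}. Our contribution is the definition of $X(t)$ and the alternative in step (i).

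The second theorem of \cite{ShSh} follows at once.

\begin{cor}[{\cite[Theorem 1.2]{ShSh}}]\label{cor-oscillation}
For the front in Theorem \ref{thm-main}, define $X_{\theta}(t)$ by $u(t,X_{\theta}(t))=\theta$. Then $\sup_{|t-s|\leq\de}|X_{\theta}(t)-X_{\theta}(s)|<\infty$ for each $\de>0$, and $X_{\theta}(t)/t$ stays bounded as $t\to\pm\infty$.
\end{cor}

Section \ref{sec-approx} introduces the approximating solutions. Sections \ref{sec-interface}, \ref{sec-decay} and \ref{sec-front} carry out steps (i), (ii) and (iii), respectively. The comparison principle that we use is proved in Appendix \ref{sec-app}.

\section{Approximating solutions}\label{sec-approx}

From now on we assume $\rm(H1)$ and $\rm(H2)$. All our solutions take values in $[0,1]$, so we may redefine $f(t,u)=0$ for $u\notin[0,1]$. Then $f$ is continuous, and Lipschitz in $u$ with some constant $L>0$. In particular,
\begin{equation}\label{f-upper}
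0\leq f(t,p)\leq L\min\{(p-\theta)^{+},1-p\},\quad p\in[0,1].
\end{equation}
The kernel $J$ is bounded, because $J'\in L^{1}(\R)$. For $\mu>0$ put
\begin{equation*}
m(\mu)=\int_{\R}J(y)(\cosh(\mu y)-1)\,dy.
\end{equation*}
Since $J$ is even and has exponential moments,
\begin{equation}\label{m-prop}
J\ast e^{\pm\mu x}-e^{\pm\mu x}=m(\mu)e^{\pm\mu x},\qquad\lim_{\mu\to0}\frac{m(\mu)}{\mu}=0.
\end{equation}

Let $u_{0}(x)=\min\{1,\max\{0,-x\}\}$. Equation \eqref{main-eqn} is a globally Lipschitz ordinary differential equation in the space of bounded continuous functions. Hence for each $s<0$ it has a unique solution $u(t,x;s)$, $t\geq s$, with $u(s,\cdot;s)=u_{0}$. Until the proof of Theorem \ref{thm-main}, we fix $s$ and write
\begin{equation*}
u(t,x)=u(t,x;s),\qquad v=1-u.
\end{equation*}

\begin{lem}\label{lem-basic}
We have $0\leq u\leq1$, and $u$ is nonincreasing in $x$. Moreover, $|v_{t}|\leq1+L$, $v_{t}\geq-(1+L)v$, and
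\begin{equation}\label{rough-decay}
v(t,x)\leq e^{\mu(x+1)+m(\mu)(t-s)}\quad\text{for every }\mu>0.
\end{equation}
\end{lem}

\begin{proof}
For the first sentence, apply Proposition \ref{prop-comparison} to $-u$, to $u-1$, and to $u(t,x+h)-u(t,x)$ with $h>0$. The bounds on $v_{t}$ follow from $v_{t}=J\ast v-v-f(t,u)$ and $0\leq f(t,u)\leq Lv$. Finally, $v_{t}\leq J\ast v-v$, while the right side of \eqref{rough-decay} solves the corresponding equation and dominates $v$ at $t=s$. So Proposition \ref{prop-comparison} applies to their difference.
\end{proof}

\section{Weighted interface locations}\label{sec-interface}

In this section we define the interface location and estimate its speed. We first fix some constants, none of which depends on $s$. Take $\theta<a<b<1$, choose $r>0$ with $\int_{r}^{\infty}J=\frac{1}{4}$, and set
\begin{equation*}
\ga=\min\Big\{\frac{(b-a)^{2}}{4},\ \min_{p\in[a,b]}2(1-p)f_{\min}(p)\Big\}>0,\qquad c=\frac{\ga r}{4}.
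\end{equation*}
By \eqref{m-prop} and \eqref{f-upper}, we can choose first $\al>0$ small, and then $\si\in(\theta,a]$ close to $\theta$, so that
\begin{equation}\label{choice-alpha}
m(\al)\leq\frac{c\al}{2},\qquad f(t,p)\leq\frac{c\al}{2}\,p\quad\text{for }p\in[0,\si],\ t\in\R.
\end{equation}
Since $f_{\min}>0$ on $[\si,1)$ and $f_{\min}'(1)<0$, there is $\beta>0$ with
\begin{equation}\label{choice-beta}
f(t,p)\geq\beta(1-p)\quad\text{for }p\in[\si,1],\ t\in\R.
\end{equation}
Last, choose $\la\in(0,\ln2]$ so small that
\begin{equation}\label{choice-lambda}
\frac{m(\la)}{\la}\leq c,\qquad\frac{\beta}{\la}\geq2c+\frac{L}{\al},
\end{equation}
and put $C=2(1+L)/\la$.

Let
\begin{equation*}
B(t)=\int_{\R}v(t,x)^{2}e^{-\la x}dx.
\end{equation*}
By Lemma \ref{lem-basic} with $\mu=2\la$, both $v^{2}e^{-\la x}$ and its time derivative are $O(e^{-\la|x|})$, locally uniformly in $t$. Thus $B$ is finite and $C^{1}$, and we may differentiate under the integral sign. The same lemma gives $\dot{B}\geq-2(1+L)B$, so $B>0$. We can therefore define a $C^{1}$ function $X(t)=X(t;s)$ by $B(t)=\frac{2}{\la}e^{-\la X(t)}$, that is,
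\begin{equation}\label{def-X}
\int_{\R}v(t,x)^{2}e^{-\la(x-X(t))}dx=\frac{2}{\la}.
\end{equation}
As $v(s,x)=0$ for $x\leq-1$, we have $B(s)\leq e^{\la}/\la\leq2/\la$. Hence $X(s)\geq0$.

\begin{thm}\label{thm-speed}
For every $t\geq s$,
\begin{itemize}
\item[\rm(i)] $c\leq\dot{X}(t)\leq C$;
\item[\rm(ii)] if $u(t,X(t))\geq\si$, then $\dot{X}(t)\geq c+L/\al$.
\end{itemize}
\end{thm}

\begin{proof}
We have $\dot{X}=-\dot{B}/(\la B)\leq C$. For the lower bounds, let
\begin{equation*}
E(t,x)=\int_{\R}J(y)\big(u(t,x)-u(t,x+y)\big)^{2}dy+2v(t,x)f(t,u(t,x)).
\end{equation*}
Both terms are nonnegative. The first equals $J\ast(v^{2})-2v\,(J\ast v)+v^{2}$, so
\begin{equation*}
(v^{2})_{t}=2v\big(J\ast v-v-f(t,u)\big)=J\ast(v^{2})-v^{2}-E.
\end{equation*}
Multiply by $e^{-\la x}$ and integrate. By Fubini's theorem and \eqref{m-prop}, we get $\dot{B}=m(\la)B-\int_{\R}Ee^{-\la x}dx$. Since $\la B=2e^{-\la X}$, this reads
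\begin{equation}\label{speed-formula}
\dot{X}(t)=\frac{1}{2}\int_{\R}E(t,x)e^{-\la(x-X(t))}dx-\frac{m(\la)}{\la}.
\end{equation}
Fix $t$, write $X=X(t)$, and recall that $m(\la)/\la\leq c$.

\medskip
\noindent\textit{Case 1: $u(t,X)\geq\si$.} For $x\leq X$ we have $u(t,x)\geq\si$, so $E\geq2\beta v^{2}$ by \eqref{choice-beta}. Since $v\leq1$, the half-line $x\geq X$ contributes at most $1/\la$ to the integral in \eqref{def-X}. The half-line $x\leq X$ therefore contributes at least $1/\la$. By \eqref{speed-formula} and \eqref{choice-lambda},
\begin{equation*}
\dot{X}(t)\geq\frac{\beta}{\la}-c\geq c+\frac{L}{\al}.
\end{equation*}

\noindent\textit{Case 2: $u(t,X)<\si$.} As $\si\leq a$ and $u(t,-\infty)=1$ by \eqref{rough-decay}, there is $z<X$ with $u(t,z)=a$. We claim that
\begin{equation}\label{E-lower}
E(t,x)\geq\ga\quad\text{for }x\in[z-r,z].
\end{equation}
At such a point $u(t,x)\geq a$. If $u(t,x)\leq b$, the second term of $E$ is at least $\ga$. If $u(t,x)>b$, then $u(t,x)-u(t,x+y)\geq b-a$ for all $y\geq r$, so the first term is at least $(b-a)^{2}/4\geq\ga$. This proves \eqref{E-lower}. The weight in \eqref{speed-formula} is at least $1$ on $[z-r,z]$, and so
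\begin{equation*}
\dot{X}(t)\geq\frac{\ga r}{2}-c=c.\qedhere
\end{equation*}
\end{proof}

\section{Exponential decaying estimates}\label{sec-decay}

We now bound both tails relative to $X(t)$, and hence the interface width.

\begin{thm}\label{thm-decay}
For all $t\geq s$ and $x\in\R$,
\begin{equation}\label{tails}
1-\sqrt{2}\,e^{\frac{\la}{2}(x-X(t))}\leq u(t,x)\leq e^{-\al(x-X(t))}.
\end{equation}
\end{thm}

\begin{proof}
Since $v$ is nonnegative and nondecreasing in $x$, \eqref{def-X} gives
\begin{equation*}
\frac{2}{\la}\geq v(t,x)^{2}\int_{x}^{\infty}e^{-\la(y-X(t))}dy=\frac{1}{\la}v(t,x)^{2}e^{-\la(x-X(t))}.
\end{equation*}
This is the first inequality.

For the second, let $\bar{u}=e^{-\al(x-X(t))}$ and $w=u-\bar{u}$. Then $w\leq1$, and $w(s,\cdot)\leq0$ because $X(s)\geq0$ and $u_{0}=0$ on $[0,\infty)$. By \eqref{m-prop},
\begin{equation*}
w_{t}=J\ast w-w+f(t,u)-k(t)\bar{u},\qquad k(t):=\al\dot{X}(t)-m(\al).
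\end{equation*}
Consider a point $(t,x)$ where $w>0$. There $\bar{u}<1$, so $x>X(t)$ and
\begin{equation*}
0<\bar{u}(t,x)<u(t,x)\leq u(t,X(t)).
\end{equation*}
If $u(t,X(t))<\si$, then \eqref{choice-alpha} and Theorem \ref{thm-speed}(i) give $f(t,\bar{u})\leq\frac{c\al}{2}\bar{u}\leq k(t)\bar{u}$. If $u(t,X(t))\geq\si$, then \eqref{choice-alpha} and Theorem \ref{thm-speed}(ii) give $k(t)\geq L$, so $f(t,\bar{u})\leq L\bar{u}\leq k(t)\bar{u}$. In both cases,
\begin{equation*}
w_{t}\leq J\ast w+f(t,u)-f(t,\bar{u})\leq J\ast w+Lw.
\end{equation*}
Proposition \ref{prop-comparison} yields $w\leq0$.
\end{proof}

\section{Passage to a transition front}\label{sec-front}

Compactness comes from the next lemma. As in \cite[Lemma 5.1]{ShSh}, the reason is that each point spends only a bounded time near the interface.

\begin{lem}\label{lem-lipschitz}
The Lipschitz constant of $u(t,\cdot;s)$ is bounded independently of $s<0$ and $t\geq s$.
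\end{lem}

\begin{proof}
Let $h\in(0,1]$ and $w(t,x)=u(t,x)-u(t,x+h)\geq0$. Since $0\leq u\leq1$, we have $\int_{\R}w\,dx\leq h$, and so $J\ast w\leq h\|J\|_{\infty}$.

By \eqref{tails}, there is $R>0$, independent of $s$, such that $u(t,x)\leq\theta$ for $x\geq X(t)+R$ and $u(t,x)\geq\tilde{\theta}$ for $x\leq X(t)-R+1$. By $\rm(H2)$, the difference $f(t,u(t,x))-f(t,u(t,x+h))$ is thus nonpositive when $|x-X(t)|\geq R$. It is always at most $Lw$. Fix $x$, and let $\chi$ be the indicator function of $\{t\geq s\,|\,|x-X(t)|<R\}$. Then
\begin{equation*}
w_{t}\leq h\|J\|_{\infty}-(1-L\chi(t))w,\qquad w(s,x)\leq h.
\end{equation*}
Moreover, $\int_{s}^{\infty}\chi\leq2R/c$ because $\dot{X}\geq c$. Integrating the inequality, we obtain
\begin{equation*}
w(t,x)\leq e^{2LR/c}\Big(he^{-(t-s)}+h\|J\|_{\infty}\int_{s}^{t}e^{-(t-\tau)}d\tau\Big)\leq e^{2LR/c}(1+\|J\|_{\infty})h.\qedhere
\end{equation*}
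\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For integers $n\geq1$ and $t\geq-n$, set
\begin{equation*}
u_{n}(t,x)=u(t,x+X(0;-n);-n),\qquad X_{n}(t)=X(t;-n)-X(0;-n).
\end{equation*}
Each $u_{n}$ solves \eqref{main-eqn}, and $X_{n}(0)=0$. By Lemma \ref{lem-basic}, Theorem \ref{thm-speed} and Lemma \ref{lem-lipschitz}, the functions $u_{n}$ and $X_{n}$ are Lipschitz continuous uniformly in $n$. Along a subsequence they converge locally uniformly to functions $u:\R\times\R\to[0,1]$ and $Z:\R\to\R$. Dominated convergence in the time-integrated equation shows that $u$ is an entire classical solution of \eqref{main-eqn}. It is nonincreasing and uniformly Lipschitz in $x$, and it satisfies \eqref{tails} with $Z$ in place of $X$. In particular, $u$ is a transition front.

The difference quotients of $Z$ lie in $[c,C]$. Hence $X(t):=\int_{t}^{t+1}Z(\tau)d\tau$ is $C^{1}$, and
\begin{equation*}
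\dot{X}(t)=Z(t+1)-Z(t)\in[c,C],\qquad0\leq X(t)-Z(t)\leq C.
\end{equation*}
This gives (i), and \eqref{tails} gives (ii) with $c_{+}=\al$, $c_{-}=\la/2$, $h_{+}=1$ and $h_{-}=C+\la^{-1}\ln2$.

It remains to check strict monotonicity. Fix $h>0$ and $t_{0}\in\R$. Let $w(t,x)=u(t,x)-u(t,x+h)\geq0$, and let $N$ be the zero set of $w(t_{0},\cdot)$, which is closed. If $x\in N$, then $w(\cdot,x)$ has a minimum at $t_{0}$, so
\begin{equation*}
0=w_{t}(t_{0},x)=(J\ast w)(t_{0},x).
\end{equation*}
As $J$ is even and continuous, $x\pm y\in N$ whenever $J(y)>0$. Applying this twice, we get $x+y-y'\in N$ whenever $J(y)>0$ and $J(y')>0$. Such differences $y-y'$ cover a neighborhood of $0$, so $N$ is open. We cannot have $N=\R$, since $u(t_{0},\cdot)$ has different limits at $\pm\infty$ and so is not periodic. Therefore $N$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-oscillation}]
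Theorem \ref{thm-main}(ii) shows that $X_{\theta}-X$ is bounded, and Theorem \ref{thm-main}(i) shows that $X$ is Lipschitz continuous.
\end{proof}

\appendix

\section{A comparison principle}\label{sec-app}

The following form of the maximum principle is standard.

\begin{prop}\label{prop-comparison}
Let $w:[s,T]\times\R\to\R$ be continuous, bounded above, and $C^{1}$ in $t$. Assume that $w(s,\cdot)\leq0$, and that $w_{t}\leq J\ast w+Lw$ at every point where $w>0$. Then $w\leq0$.
\end{prop}

\begin{proof}
The function $M(t)=\sup_{x}w^{+}(t,x)$ is bounded and lower semicontinuous, hence measurable. If $w(t,x)>0$, integrate the inequality for $w(\cdot,x)$ from its last zero before $t$. This gives $w(t,x)\leq(1+L)\int_{s}^{t}M(\tau)d\tau$. Hence $M(t)\leq(1+L)\int_{s}^{t}M(\tau)d\tau$ for all $t\in[s,T]$, and $M\equiv0$ by Gronwall's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaFiReWa97} P. W. Bates, P. C. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, \textit{Arch. Rational Mech. Anal.} 138 (1997), 105--136.

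\bibitem{BeHa12} H. Berestycki and F. Hamel, Generalized transition waves and their properties, \textit{Comm. Pure Appl. Math.} 65 (2012), 592--648.

\bibitem{Ch97} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, \textit{Adv. Differential Equations} 2 (1997), 125--160.

\bibitem{CKOR} P. Constantin, A. Kiselev, A. Oberman and L. Ryzhik, Bulk burning rate in passive-reactive diffusion, \textit{Arch. Ration. Mech. Anal.} 154 (2000), 53--91.

\bibitem{Cov} J. Coville, \textit{\'Equations de r\'eaction-diffusion non-locale}, Ph.D. thesis, Universit\'e Paris 6, 2003.

\bibitem{FiMc77} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \textit{Arch. Rational Mech. Anal.} 65 (1977), 335--361.

\bibitem{GaRi07} T. Gallay and E. Risler, A variational proof of global stability for bistable travelling waves, \textit{Differential Integral Equations} 20 (2007), 901--926.

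\bibitem{LiZl16} T. S. Lim and A. Zlato\v{s}, Transition fronts for inhomogeneous Fisher-KPP reactions and non-local diffusion, \textit{Trans. Amer. Math. Soc.} 368 (2016), 8615--8631.

\bibitem{MeRoSi10} A. Mellet, J.-M. Roquejoffre and Y. Sire, Generalized fronts for one-dimensional reaction-diffusion equations, \textit{Discrete Contin. Dyn. Syst.} 26 (2010), 303--312.

\bibitem{MuNo08} C. B. Muratov and M. Novaga, Front propagation in infinite cylinders. I. A variational approach, \textit{Commun. Math. Sci.} 6 (2008), 799--826.

\bibitem{NoRy09} J. Nolen and L. Ryzhik, Traveling waves in a one-dimensional heterogeneous medium, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1021--1047.

\bibitem{ShSh} W. Shen and Z. Shen, Transition fronts in nonlocal equations with time heterogeneous ignition nonlinearity, \textit{Discrete Contin. Dyn. Syst.} 37 (2017), 1013--1037. Numbering refers to arXiv:1410.4611.

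\bibitem{ShSh-local} W. Shen and Z. Shen, Transition fronts in time heterogeneous and random media of ignition type, \textit{J. Differential Equations} 262 (2017), 454--485.

\bibitem{ShSh-reg} W. Shen and Z. Shen, Regularity and stability of transition fronts in nonlocal equations with time heterogeneous ignition nonlinearity, \textit{J. Differential Equations} 262 (2017), 3390--3430.

\bibitem{ShSh-bi} W. Shen and Z. Shen, Existence, uniqueness and stability of transition fronts of non-local equations in time heterogeneous bistable media, \textit{European J. Appl. Math.} 31 (2020), 601--645.

\bibitem{Zl13} A. Zlato\v{s}, Generalized traveling waves in disordered media: existence, uniqueness, and stability, \textit{Arch. Ration. Mech. Anal.} 208 (2013), 447--480.

\bibitem{Zl17} A. Zlato\v{s}, Existence and non-existence of transition fronts for bistable and ignition reactions, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1687--1705.

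\end{thebibliography}

\end{document}
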